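\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nk}{{\mathfrak n}}
\newcommand{\qk}{{\mathfrak q}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Logarithmic Kibble-Zurek scaling \\ in the random transverse-field Ising chain}
\author{Claude}
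\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When the transverse field of a disordered quantum Ising chain is switched off within a time $\tau$, the mean density of kinks left behind is proved to be of exact order $\log(\tau)^{-2}$. This confirms a prediction of Dziarmaga and of Caneva, Fazio and Santoro. The law holds for all slowly varying monotone schedules, so it cannot be improved by lingering at the critical point. The upper bound rests on an adiabatic estimate without gap condition, whose error is a Birkhoff sum over two independent logarithmic Dyson-Schmidt variables. The lower bound follows a Majorana mode that changes its partner while it is frozen.
\end{abstract}

\section{Main results and outline}
\label{sec-Intro}

The object of study is the slow passage through the critical point of the random transverse-field Ising chain
\begin{equation}
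\label{eq-Ising}
\Hh(g)\;=\;-\,\frac12\sum_{n=1}^{N-1}J_n\,\sigma^z_n\sigma^z_{n+1}\;-\;\frac g2\sum_{n=1}^{N}h_n\,\sigma^x_n
\;.
\end{equation}
Here $(J_n)$ and $(h_n)$ are two independent i.i.d. sequences of positive bounded random variables, not both constant, which have some finite negative moment. Units are chosen such that $\EM\log(J)=\EM\log(h)=0$. The chain is then paramagnetic for $g>1$ and ferromagnetic for $g<1$ \cite{Pfe,Fis}. Fix $g_0>1$ and $\kappa\in(0,1)$. A {\it schedule of duration $\tau$} is a non-increasing $C^2$ function $g:[0,\tau]\to[0,g_0]$ with
\begin{equation}
\label{eq-Schedule}
g(0)\,=\,g_0\;,\qquad g(\tau)\,=\,0\;,\qquad
\sup_t|\dot g(t)|\,+\int_0^\tau|\ddot g(t)|\,dt\;\leq\;\tau^{-\kappa}
\;.
\end{equation}
It may depend measurably on the couplings. The basic example is the linear ramp $g(t)=g_0(1-t/\tau)$ with $\tau$ large. The chain starts in the ground state of $\Hh(g_0)$ and evolves by the Schr\"odinger equation with Hamiltonian $\Hh(g(t))$. The ground states of $\Hh(0)$ are fully aligned, so the failure of adiabaticity is measured by the density of kinks in the final state,
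\begin{equation}
\label{eq-Kinks}
\nk\;=\;\frac1N\,\EM\sum_{n=1}^{N-1}\frac{1-\langle\sigma^z_n\sigma^z_{n+1}\rangle_\tau}{2}
\;.
\end{equation}

\begin{theorem}
\label{theo-KZ}
There are constants $c,C,\tau_0>0$, depending only on $g_0$, $\kappa$ and the laws of $J$ and $h$, such that for $\tau\geq\tau_0$, $N\geq N_0(\tau)$ and every schedule of duration $\tau$,
\begin{equation}
\label{eq-KZ}
\frac{c}{\log(\tau)^2}\;\leq\;\nk\;\leq\;\frac{C}{\log(\tau)^2}
\;.
\end{equation}
\end{theorem}

Without disorder, the linear ramp leaves a density of order $\tau^{-1/2}$. This is the standard example of Kibble-Zurek scaling, and it can be computed by Fourier transform and the Landau-Zener formula \cite{ZDZ,Dz1}. In 2006 Dziarmaga \cite{Dz2} predicted that disorder replaces the power law by an inverse squared logarithm. Caneva, Fazio and Santoro \cite{CFS} reached the same conclusion for couplings and fields that are uniformly distributed on $[0,1]$, a case covered here after a change of units. Both works combine numerics with scaling arguments based on Fisher's strong-disorder renormalization \cite{Fis}. The model has since been a test case for quantum annealing in the presence of disorder, see \cite{KSJ} for a recent study.

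\vspace{.2cm}

To our knowledge, neither inequality in \eqref{eq-KZ} had been proved before. Theorem~\ref{theo-KZ} also excludes corrections by powers of $\log(\log(\tau))$, which scaling arguments do not rule out. Moreover, \eqref{eq-Schedule} permits schedules that spend almost all of their time near $g=1$, as well as schedules tuned to the sample. Such choices can at best improve the constant.

\vspace{.2cm}

The closest rigorous results concern the time-independent Hamiltonian. The one-particle operator of the critical chain is a random hopping model. Its integrated density of states near zero energy behaves like $\log(\epsilon)^{-2}$, which is the Dyson spike \cite{Dys,KV,DSS1}. Its Lyapunov exponent behaves like $|\log(\epsilon)|^{-1}$, as shown by De Moor, Sadel and Schulz-Baldes \cite{DSS2}. Logarithmic spreading of wave packets has recently been studied by Markovic and Schulz-Baldes \cite{MS}. These results do not control a ramp, during which the levels move and pass through many avoided crossings. On the dynamical side, the adiabatic theorem without a gap \cite{AE} yields no rate, while the local adiabatic theorem of \cite{DEF} assumes localization, which degenerates at the critical point.

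\vspace{.2cm}

The second part of the Kibble-Zurek picture is that excitations are produced only in a narrow freeze-out window around the critical field. For $0<g\leq g_0$, let $\qk(g)$ be the mean density of quasi-particles of $\Hh(g)$ at a time when the schedule takes the value $g$, see \eqref{eq-nq} below.

\begin{theorem}
\label{theo-Window}
There are constants $c,C,\tau_0>0$ such that for $K\geq0$, $\tau\geq\tau_0$, $N\geq N_0(\tau,K)$ and every schedule of duration $\tau$,
$$
C\,\Big(\frac{e^{-cK}}{\log(\tau)^2}+\tau^{-c}\Big)
\;\geq\;
\begin{cases}
\;\qk(g)\;, & \mbox{if }\;\log(g)\geq K/\log(\tau)\;,\\
\;|\qk(g)-\nk|\;, & \mbox{if }\;\log(g)\leq -K/\log(\tau)\;.
\end{cases}
$$
\end{theorem}

Two questions are left open. The first is whether $\nk\log(\tau)^2$ converges. The second concerns the residual energy density $\mathfrak e$, defined as in \eqref{eq-Kinks} with weights $J_n$. If $J$ is bounded away from $0$, then $\mathfrak e$ also satisfies \eqref{eq-KZ}. For the uniform law, Theorem~\ref{theo-KZ} and the inequality $\mathfrak e\geq\lambda(\nk-\PM(J<\lambda))$, $\lambda>0$, only give $c\log(\tau)^{-4}\leq\mathfrak e\leq C\log(\tau)^{-2}$. This is compatible with the numerical exponent $3.4$ of \cite{CFS}.

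\vspace{.2cm}

Let us outline the proofs. Section~\ref{sec-Dyn} bounds the number of excitations by the total variation, in trace norm, of a smoothed spectral projection onto the energies below $\epsilon$, where $\epsilon$ is a small negative power of $\tau$. This quantity is called the spectral flux. It is estimated in Section~\ref{sec-Flux}, using the central idea of \cite{DSS2}. The logarithm of the Dyson-Schmidt variable is essentially a random walk on an interval of length proportional to $\log(\epsilon^{-1})$. An observable living on a set of size one is too narrow for a diffusion approximation, but its mean becomes accessible after adding the coboundary of a piecewise quadratic function. At imaginary energy the recursion is of the confined type, whose balanced case is also treated in \cite{GG,CGGH}. Here the estimates must be uniform in the drift $\log(g)$ and in the position of the observable, so they are proved from scratch. The result is a flux of order $\log(\tau)^{-1}$ per site and per unit of $g$, within a window of width $\log(\tau)^{-1}$. The lower bound in Section~\ref{sec-Lower} isolates a local configuration of the disorder in which the ramp is forced to create an excitation.

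\section{The dynamics in the one-particle picture}
\label{sec-Dyn}

This section fixes the assumptions, recalls the reduction to free fermions and proves a deterministic adiabatic estimate.

\vspace{.2cm}

\noindent{\bf Main Hypothesis:} {\it The i.i.d. sequences $(J_n)$ and $(h_n)$ are independent of each other and take values in $(0,R]$. For some $s_0>0$ one has $\EM(J^{-s_0}+h^{-s_0})<\infty$. Furthermore}
$$
\EM\log(J)\;=\;\EM\log(h)\;=\;0\;,\qquad \varsigma^2\;:=\;\Var(\log(J))+\Var(\log(h))\;>\;0\;.
$$

\noindent{\bf Notations and conventions:} Throughout, $\delta=\log(g)$ and $\Gamma=\log(\tau)$. On quantities depending on the field, a prime denotes $\partial_g$. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The constants $c,C>0$ may change from line to line and depend only on $g_0$, $\kappa$ and the laws of $J$ and $h$.

\subsection{Jordan-Wigner transformation}

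The following facts are standard \cite{LSM}. Introduce the Majorana operators $\gamma_{2n-1}=\sigma^x_1\cdots\sigma^x_{n-1}\sigma^z_n$ and $\gamma_{2n}=\sigma^x_1\cdots\sigma^x_{n-1}\sigma^y_n$. Then $\sigma^x_n=i\gamma_{2n-1}\gamma_{2n}$ and $\sigma^z_n\sigma^z_{n+1}=i\gamma_{2n}\gamma_{2n+1}$, so that $\Hh(g)=-\frac i2\sum_j\lambda_j\gamma_j\gamma_{j+1}$ with
$$
\lambda_{2n-1}\;=\;g\,h_n\;,\qquad\lambda_{2n}\;=\;J_n\;.
$$
Let $H=H(g)$ be the symmetric Jacobi matrix on $\mathbb C^{2N}$ with zero diagonal and $H_{j,j+1}=\lambda_j$. It is invertible for $g>0$. Set $S(g)=\sgn(H(g))$ with $\sgn(0)=0$, and let $U(t,t')$ be the propagator of $i\partial_t\psi=H(g(t))\psi$. The covariance matrix of a state is $M_{j,k}=i^{k-j}(\langle\gamma_j\gamma_k\rangle-\delta_{j,k})$. It equals $S(g)$ in the ground state of $\Hh(g)$ and evolves by $\dot M=-i[H,M]$. Moreover, $\langle\sigma^z_n\sigma^z_{n+1}\rangle=M_{2n,2n+1}=M_{2n+1,2n}$.

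For $g\in[0,g_0]$ let $t(g)$ be a time at which the schedule equals $g$, and set
$$
\Delta(g_1,g_2)\;=\;\big\|\,U(t(g_2),t(g_1))\,S(g_1)\,U(t(g_2),t(g_1))^*\,-\,S(g_2)\,\big\|_2
\;.
$$
This does not depend on the choice of the times. By unitarity, $\Delta$ is symmetric and obeys the triangle inequality. For $g>0$, the expected number of quasi-particles is $\frac14\Tr(\one-MS(g))$. The matrix $S(0)$ exchanges the sites $2n$ and $2n+1$ and annihilates the two end sites. As $M^2=\one$, it follows that
\begin{equation}
\label{eq-nq}
\qk(g)\;=\;\frac1{8N}\,\EM\,\Delta(g_0,g)^2\;,\qquad
\nk\;=\;\frac1{8N}\,\EM\,\Delta(g_0,0)^2\,-\,\frac1{4N}
\;.
\end{equation}

\subsection{An adiabatic estimate without a gap}

For $\epsilon\in(0,\frac14]$, define a smoothed low-energy projection and its spectral flux by
$$
\chi(g)\;=\;\frac{\epsilon^2}{H(g)^2+\epsilon^2}\;,\qquad
\Vv(g_1,g_2)\;=\;\Big|\int_{g_1}^{g_2}\|\chi'(g)\|_1\,dg\,\Big|
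\;.
$$
The flux does not depend on the schedule. The proof of the next result uses a filter function as in quasi-adiabatic continuation \cite{HW,BDF}.

\begin{proposition}
\label{prop-Adiabatic}
For every realization, every schedule and $g_1,g_2\in[0,g_0]$,
$$
\Delta(g_1,g_2)^2\;\leq\;C\,\big(\Tr\chi(g_1)\,+\,\Vv(g_1,g_2)\,+\,N\epsilon^{-3}\tau^{-\kappa}\big)
\;.
$$
\end{proposition}

\noindent{\bf Proof.} Let $f:\mathbb R\to[-1,1]$ be smooth, odd and non-decreasing, with $f=0$ on $[-1,1]$ and $f=1$ on $[2,\infty)$. Set $F=f(H/\epsilon)$, so that $|S-F|\leq5\chi$. Put $t_k=t(g_k)$ and $M(t)=U(t,t_1)S(g_1)U(t,t_1)^*$. Then $\|M\|\leq1$, $\Delta(g_1,g_2)^2\leq4N-2\Tr(M(t_2)S(g_2))$ and $\Tr(M(t_1)F(g_1))\geq2N-5\Tr\chi(g_1)$. Because $F$ commutes with $H$, one has $\partial_t\Tr(MF)=\dot g\Tr(MF')$. Hence
\begin{equation}
\label{eq-Start}
\Delta(g_1,g_2)^2\;\leq\;10\Tr\chi(g_1)+10\Tr\chi(g_2)+2\,\Big|\int_{t_1}^{t_2}\dot g\,\Tr(MF')\,dt\,\Big|
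\;,
\end{equation}
where $\Tr\chi(g_2)\leq\Tr\chi(g_1)+\Vv(g_1,g_2)$.

If the derivative of a function $\Theta$ is smooth and compactly supported, write it as $\int\varphi(k)e^{ikx}dk$ with a Schwartz function $\varphi$. For a smooth family $A$ of selfadjoint matrices, Duhamel's formula gives
\begin{equation}
\label{eq-Duhamel}
\Theta(A)'\;=\;\int dk\,\varphi(k)\int_0^1dr\;e^{irkA}\,A'\,e^{i(1-r)kA}
\;.
\end{equation}
Since $\|H'\|\leq R$ and $H''=0$, this shows $\|F'\|\leq C\epsilon^{-1}$ and $\|F''\|\leq C\epsilon^{-2}$. Furthermore, $|F|=\Theta(\chi)$ for a function $\Theta$ of this type which does not depend on $\epsilon$. Therefore $\||F|'\|_1\leq C\|\chi'\|_1$.

Now choose a Schwartz function $w$ with $\int w=1$ whose Fourier transform is supported in $(-1,1)$, and set
$$
\Aa(B)\,=\int ds\,w(s)\,e^{isH/\epsilon}Be^{-isH/\epsilon}\;,\qquad
Y\,=\,-\int ds\,w(s)\int_0^{s/\epsilon}dr\;e^{irH}F'e^{-irH}
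\;.
$$
Then $F'=\Aa(F')+i[H,Y]$, with $\|Y\|\leq C\epsilon^{-2}$ and $\|Y'\|\leq C\epsilon^{-3}$. The commutator contributes
$$
\dot g\,\Tr(M\,i[H,Y])\;=\;\partial_t\big(\dot g\Tr(MY)\big)\,-\,\ddot g\,\Tr(MY)\,-\,\dot g^2\,\Tr(MY')
\;.
$$
By \eqref{eq-Schedule} and $\int\dot g^2dt\leq g_0\tau^{-\kappa}$, the time integral of this expression is at most $CN\epsilon^{-3}\tau^{-\kappa}$ in modulus.

It remains to treat $\Aa(F')$. In an eigenbasis of $H$, the entry of $F'$ between eigenvalues $E_1$ and $E_2$ is that of $H'$ times the difference quotient of $f(\cdot/\epsilon)$. The same holds for $|F|'$ and $|f|$. The map $\Aa$ removes all entries with $|E_1-E_2|\geq\epsilon$. If $|E_1-E_2|<\epsilon$ and $E_1E_2\leq0$, both difference quotients vanish. If $E_1E_2>0$, they differ by the factor $\sgn(E_1)$. Consequently $\Aa(F')=S\Aa(|F|')$ and $\|\Aa(F')\|_1\leq C\|\chi'\|_1$. As the schedule is monotone, this term contributes at most $C\Vv(g_1,g_2)$ to \eqref{eq-Start}.
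\hfill$\Box$

\section{Estimates on the spectral flux}
\label{sec-Flux}

Set $L=\log(\epsilon^{-1})$. The aim of this section is the following bound, from which the upper bounds of Section~\ref{sec-Intro} are deduced in Section~\ref{sec-ProofUpper}.

\begin{theorem}
\label{theo-Flux}
For $\epsilon\in(0,\frac14]$ and $K\geq0$,
$$
\limsup_{N\to\infty}\,\frac1N\,\EM\Big(\Vv(0,e^{-K/L})+\Vv(e^{K/L},\infty)\Big)
\;\leq\;C\,\Big(\frac{e^{-cK}}{L^2}+\epsilon^c\Big)
\;.
$$
\end{theorem}

\subsection{Reduction to Dyson-Schmidt variables}

For $g>0$ consider the random M\"obius maps
$$
T_{J,h}(x)\;=\;\Big(\epsilon+\frac{J^2}{\epsilon+g^2h^2x}\Big)^{-1}
\;.
$$
Define left and right Dyson-Schmidt variables by $x_1=y_N=\epsilon^{-1}$ and
$$
x_{n+1}\;=\;T_{J_n,h_n}(x_n)\;,\qquad y_{n-1}\;=\;T_{J_{n-1},h_n}(y_n)\;.
$$
For each $n$, the variables $x_n$, $y_n$ and $h_n$ are independent.

\begin{lemma}
\label{lem-Birkhoff}
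For every realization and $g>0$,
$$
g\,\|\chi'(g)\|_1\;\leq\;\sum_{n=1}^N\sech\Big(\delta+\log(h_n)+\frac{\log(x_n)+\log(y_n)}{2}\Big)
\;.
$$
\end{lemma}

\noindent{\bf Proof.} Let $G=(H-i\epsilon)^{-1}$. Then $\chi=\epsilon\,{\rm Im}(G)$ and $G'=-GH'G$. The standard basis vectors $e_j$ satisfy $\epsilon\|Ge_j\|^2=\epsilon\|G^*e_j\|^2={\rm Im}(G_{j,j})$. Splitting $H'$ into rank one terms therefore gives
$$
g\,\|\chi'\|_1\;\leq\;\sum_{n=1}^N2\,gh_n\,\big({\rm Im}(G_{2n-1,2n-1})\;{\rm Im}(G_{2n,2n})\big)^{1/2}
\;.
$$
By the Schur complement formula, $ix_n$ is the Green function at the site $2n-1$ of the restriction of $H$ to $\{j\leq2n-1\}$. Likewise, $iy_n$ is the Green function at $2n$ of the restriction to $\{j\geq2n\}$. The same formula yields
$$
G_{2n-1,2n-1}\;=\;\frac{i\,x_n}{1+g^2h_n^2x_ny_n}\;,\qquad G_{2n,2n}\;=\;\frac{i\,y_n}{1+g^2h_n^2x_ny_n}
\;,
$$
and the claim follows.
\hfill$\Box$

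\vspace{.2cm}

The maps $T_{J,h}$ are continuous and increasing, with values in $[\epsilon(\epsilon^2+R^2)^{-1},\epsilon^{-1}]$. As $x_1$ is the maximal value, the law of $\log(x_n)$ decreases stochastically to an invariant law. The law of $\log(y_n)$ has the same limit as $N-n\to\infty$. Let $\xi$ and $\widetilde\xi$ be independent with this invariant law, and independent of $h$. Put
$$
\Ff(\delta)\;=\;\EM\,\sech\Big(\delta+\log(h)+\frac{\xi+\widetilde\xi}{2}\Big)
\;.
$$
Let us use that
\begin{equation}
\label{eq-sech}
\sech(v)\;\leq\;2\,e^{-s|v|}\;,\qquad s\in[0,1]\;.
\end{equation}
For small $s>0$, it shows that each summand in Lemma~\ref{lem-Birkhoff} has expectation at most $C_\epsilon e^{-s|\delta|}$. By dominated convergence, the left side in Theorem~\ref{theo-Flux} is hence at most
\begin{equation}
\label{eq-FluxIntegral}
\int_{|\delta|\geq K/L}\Ff(\delta)\,d\delta
\;.
\end{equation}

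\subsection{Estimates on the invariant measure}

The first lemma is where the coboundary method of \cite{DSS2} enters.

\begin{lemma}
\label{lem-Spread}
For all $\delta,v\in\mathbb R$, one has $\PM(|\xi-v|\leq1)\leq C(L^{-1}+|\delta|)$.
\end{lemma}

\noindent{\bf Proof.} Let $J$ and $h$ be independent of $\xi_0=\xi$, and split one step of the dynamics into
$$
\xi_1=\xi_0+2\delta+2\log(h)\,,\quad\;
\xi_2=\log(\epsilon+e^{\xi_1})\,,\quad\;
\xi_3=\xi_2-2\log(J)\,,\quad\;
\xi_4=-\log(\epsilon+e^{-\xi_3})\,.
$$
All these variables are square integrable, and $\xi_4$ has the law of $\xi_0$. The pushes from the two walls are $r_+=\xi_2-\xi_1\geq0$ and $r_-=\xi_3-\xi_4\geq0$.

Let $q$ be the even $C^1$ function which equals $v^2/L$ for $|v|\leq L/2$ and is affine on each of the two remaining half-lines. It is $1$-Lipschitz and its derivative is $2/L$-Lipschitz. Since $\log(h)$ and $\log(J)$ are centered,
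$$
\EM\big(q(\xi_1)-q(\xi_0)\big)+\EM\big(q(\xi_3)-q(\xi_2)\big)\;\leq\;2|\delta|+\frac{4\varsigma^2}{L}
\;.
$$
If $\xi_2\leq-L/2$, then $q(\xi_2)-q(\xi_1)=-r_+$. Otherwise $r_+=-\log(1-\epsilon e^{-\xi_2})\leq2\sqrt\epsilon$. In both cases $q(\xi_2)-q(\xi_1)\leq-r_++4\sqrt\epsilon$. By symmetry, also $q(\xi_4)-q(\xi_3)\leq-r_-+4\sqrt\epsilon$. The four increments of $q$ add up to a variable of mean zero, and so
\begin{equation}
\label{eq-Push}
\EM(r_++r_-)\;\leq\;2|\delta|+CL^{-1}
\;.
\end{equation}
Next write $\xi_4=\xi_0+W+2\delta+r_+-r_-$ with $W=2\log(h/J)$. Invariance applied to the function $|\cdot-v|$ gives
$$
\EM\big(|\xi_0-v+W|-|\xi_0-v|\big)\;\leq\;2|\delta|+\EM(r_++r_-)
\;.
$$
The variable $W$ is centered, independent of $\xi_0$, and $m=\EM|W|>0$. Thus $z\mapsto\EM|z+W|-|z|$ is non-negative, and it is at least $m/2$ for $|z|\leq m/4$. Together with \eqref{eq-Push}, this bounds $\PM(|\xi-v|\leq m/4)$ by $C(L^{-1}+|\delta|)$. A covering argument concludes the proof.
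\hfill$\Box$

\vspace{.2cm}

The second lemma states that a drift keeps $\xi$ close to one of the walls.

\begin{lemma}
\label{lem-Tail}
Let $\delta\neq0$ and $\bar\delta=\min\{|\delta|,1\}$. Then $\PM(\sgn(\delta)\,\xi\leq L-v)\leq Ce^{-c\bar\delta v}$ for all $v\geq0$.
\end{lemma}

\noindent{\bf Proof.} For $\delta>0$ set $z_n=x_n^{-1}$, and for $\delta<0$ set $z_n=\epsilon+g^2h_n^2x_n$. In the two cases one has, respectively,
$$
z_{n+1}\;\leq\;\epsilon+\Big(\frac{J_n}{gh_n}\Big)^2z_n\;,\qquad
z_{n+1}\;\leq\;\epsilon+\Big(\frac{gh_{n+1}}{J_n}\Big)^2z_n\;.
$$
Upon iteration, the contribution of $z_1$ tends to zero by the law of large numbers. The remainder is stochastically bounded by $\epsilon Z$, where
$$
Z\;=\;\sum_{k\geq0}e^{W_k-2\bar\delta k}\;\leq\;\frac2{\bar\delta}\,\exp\Big(\sup_{k\geq0}\,(W_k-\bar\delta k)\Big)
$$
and $W_k$ is a centered random walk with steps $\pm2\log(J/h)$. These steps have exponential moments. Hence $e^{s(W_k-\bar\delta k)}$ is a supermartingale for $s=c\bar\delta$ with $c$ small. The maximal inequality gives $\PM(Z\geq e^v)\leq(2/\bar\delta)^se^{-sv}\leq Ce^{-sv}$. This is the claim for $\delta>0$. For $\delta<0$, use in addition that $x_{n+1}\leq z_nJ_n^{-2}$ and $\PM(J^{-2}\geq e^{v/2})\leq Ce^{-cv}$.
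\hfill$\Box$

\subsection{Proofs of the upper bounds}
\label{sec-ProofUpper}

\noindent{\bf Proof} of Theorem~\ref{theo-Flux}. Let $\nu=\sgn(\delta)$ and first suppose $0<|\delta|\leq1$. By \eqref{eq-sech}, the event on which both $\nu\xi$ and $\nu\widetilde\xi$ exceed $L/2$ contributes at most $C\epsilon^c$ to $\Ff(\delta)$. Summing Lemma~\ref{lem-Spread} over unit intervals shows $\sup_v\EM\sech(v+\widetilde\xi/2)\leq C(L^{-1}+|\delta|)$. On the event $\{\nu\xi\leq L/2\}$, condition on $\xi$ and $h$ and apply this bound. The event $\{\nu\widetilde\xi\leq L/2\}$ is symmetric. With Lemma~\ref{lem-Tail} one finds
$$
\Ff(\delta)\;\leq\;C\,(L^{-1}+|\delta|)\,e^{-c|\delta|L}\,+\,C\epsilon^c\;,\qquad0<|\delta|\leq1\;.
$$
For $|\delta|\geq1$, Lemma~\ref{lem-Tail} gives $\EM\,e^{-s\nu\xi/2}\leq C\epsilon^{s/2}$ for a small fixed $s>0$. Then \eqref{eq-sech} and independence imply $\Ff(\delta)\leq C\epsilon^se^{-s|\delta|}$. Inserting both bounds into \eqref{eq-FluxIntegral} proves the theorem.
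\hfill$\Box$

\begin{corollary}
\label{coro-Outside}
There are $c_1,C_1>0$ such that the following holds for $K\geq0$, $\tau\geq\tau_0$, $N\geq N_0(\tau,K)$ and every schedule. If $0\leq g_-\leq e^{-K/\Gamma}$ and $e^{K/\Gamma}\leq g_+\leq g_0$, then both $\frac1N\EM\,\Delta(g_0,g_+)^2$ and $\frac1N\EM\,\Delta(0,g_-)^2$ are at most
$$
C_1\,\big(e^{-c_1K}\,\Gamma^{-2}+\tau^{-c_1}\big)\;.
$$
\end{corollary}

\noindent{\bf Proof.} Choose $\epsilon=\tau^{-\kappa/4}$, so that $L=\kappa\Gamma/4$ and $\epsilon^{-3}\tau^{-\kappa}=\epsilon$. As $\chi(g)\to0$ for $g\to\infty$, one has $\Tr\chi(g_0)\leq\Vv(g_0,\infty)$. The eigenvalues of $H(0)$ are $\pm J_n$ and twice $0$, so that $\EM\Tr\chi(0)\leq2+CN\epsilon^c$. Now combine Proposition~\ref{prop-Adiabatic}, for $g_1=g_0$ and for $g_1=0$, with Theorem~\ref{theo-Flux}.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Window} and of the upper bound in Theorem~\ref{theo-KZ}. Corollary~\ref{coro-Outside} with $K=0$ and $g_\pm=1$, together with the triangle inequality, gives $\EM\,\Delta(g_0,0)^2\leq CN\Gamma^{-2}$. By \eqref{eq-nq} this is the upper bound on $\nk$. The first case of Theorem~\ref{theo-Window} is contained in the corollary. The second follows from
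$$
\big|\Delta(g_0,g)^2-\Delta(g_0,0)^2\big|\;\leq\;\Delta(0,g)\,\big(\Delta(0,g)+2\Delta(g_0,0)\big)
$$
and the Cauchy-Schwarz inequality.
\hfill$\Box$

\section{The lower bound on the density of kinks}
\label{sec-Lower}

Let us call $\{2n-1,2n\}$ the $n$-th cell. Introduce a potential by
$$
V(n+1)-V(n)\;=\;\log(h_n/J_n)\;,\qquad V_\delta(n)\;=\;V(n)+\delta n\;.
$$
This is a random walk with drift $\delta$.

\begin{remark}
{\rm The following picture motivates the construction, but is not used in the proofs. Modes of low energy sit at well separated maxima and minima of $V_\delta$. This is familiar from \cite{Fis} and was proved for Sinai's walk in \cite{BF}, see also \cite{MS}. Consider a valley between two hills. For $\delta>0$ the left hill is the lower one, and in the ground state the Majorana mode in the valley is paired with the one on this hill. For $\delta<0$ it should be paired with the right hill. If both hills are much higher than $\Gamma$ at $\delta=0$, there is no time to exchange partners. The wrong pair is then fused, and such a fusion has a random outcome \cite{Aas}. The difficulty is that other excitations could enter the valley beforehand or be absorbed afterwards. The valley will be shaped so that it is much more likely than these events.
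\hfill$\diamond$}
\end{remark}

\subsection{Strategy of proof}

Fix $u\in(0,\kappa]$ and $K\geq1$, and put $\eta=u/100$. Let $\Phi$ be the even, continuous and piecewise affine function on $[-9,9]$ with $\Phi(0)=0$ and slopes
$$
2K\;\mbox{ on }(0,u/K)\;,\qquad1\;\mbox{ on }(u/K,4)\;,\qquad-1\;\mbox{ on }(4,9)\;.
$$
Up to Section~\ref{sec-ProofLower}, $\tau$ is large depending on $u$ and $K$, and $o(1)$ refers to $\tau\to\infty$ uniformly in the realization, the schedule and $N$.

\begin{definition}
The block with center $n_0$ is the set of cells $n$ with $|n-n_0|\leq9\Gamma^2$. A block contained in $\{1,\ldots,N-1\}$ is called good if all of its cells satisfy
$$
\big|V(n)-V(n_0)-\Gamma\,\Phi\big((n-n_0)/\Gamma^2\big)\big|\;\leq\;\eta\,\Gamma\;,\qquad\min\{J_n,h_n\}\;\geq\;\tau^{-\eta}\;.
$$
\end{definition}

\begin{lemma}
\label{lem-Prob}
There is $p_u>0$, independent of $K$, such that for large $\tau$ a block is good with probability at least $p_u\,e^{-4uK/\varsigma^2}$.
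\end{lemma}

\noindent{\bf Proof.} The second condition fails with probability at most $C\Gamma^2\tau^{-\eta s_0}=o(1)$. Let $B$ be a two-sided Brownian motion. By Donsker's theorem, the limit inferior of the probability of the first condition is at least $\PM(\sup_{[-9,9]}|\varsigma B-\Phi|<\eta)$. The squared slope of $\Phi$ has integral at most $8uK+18$. By the Cameron-Martin formula and the symmetry $B\mapsto-B$, the last probability is therefore at least
$$
\exp\Big(-\frac{8uK+18}{2\varsigma^2}\Big)\;\PM\Big(\sup_{[-9,9]}|\varsigma B|<\eta\Big)\;,
$$
which proves the claim.
\hfill$\Box$

\vspace{.2cm}

The rate $4u/\varsigma^2$ can be made smaller than the rate $c_1$ in Corollary~\ref{coro-Outside}. The lower bound will thus follow from a deterministic statement. From now on $g_\pm=e^{\pm K/\Gamma}$.

\begin{proposition}
\label{prop-Blocks}
For large $\tau$ and every schedule, $\Delta(g_+,g_-)^2$ is at least the number of good blocks in any family of disjoint blocks.
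\end{proposition}

\subsection{Spectral analysis of a good block}

Shift the labels so that the good block has center $n_0=0$, and normalize $V(0)=0$. Let $I$ be the set of cells with $-8\Gamma^2\leq n\leq4\Gamma^2$, and let $H_I$ be the restriction of $H$ to the sites of these cells. In this subsection $0\leq\delta\leq K/\Gamma$. Put $\widetilde V(n)=\Gamma\Phi(n/\Gamma^2)+\delta n$. Apart from $H$ being affine in $g$ with $\|H'\|\leq R$, only two facts will be used on $I$:
\begin{equation}
\label{eq-Facts}
|V_\delta(n)-\widetilde V(n)|\;\leq\;2\eta\Gamma\;,\qquad\tau^{-2\eta}\;\leq\;\lambda_j\;\leq\;2R\;.
\end{equation}
Splitting into odd and even sites gives
$$
H_I\;=\;\begin{pmatrix}0&D^T\\D&0\end{pmatrix}\;,\qquad(Da)_n\;=\;\lambda_{2n-1}a_n+\lambda_{2n}a_{n+1}\;.
$$
The matrix $D$ is triangular, and $D^{-1}(n,m)=k(n,m)\one[n\leq m]$ with
$$
k(n,m)\;=\;(-1)^{m-n}\,\lambda_{2m-1}^{-1}\,e^{V_\delta(n)-V_\delta(m)}\;.
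$$
The same formula holds on every subinterval of $I$. By \eqref{eq-Facts},
\begin{equation}
\label{eq-Kernel}
\tau^{-7\eta}\;\leq\;|k(n,m)|\,e^{\widetilde V(m)-\widetilde V(n)}\;\leq\;\tau^{7\eta}\;.
\end{equation}
Set $\Lambda=\tau^{8\eta}$. Since $|I|\leq\tau^\eta$, a matrix on $\ell^2(I)$ with entries bounded by $\tau^{7\eta}$ has norm at most $\Lambda$.

Finally, let $b$ be the real unit vector which is supported on the even sites $2m$ with $|m|\leq4\Gamma^2$ and satisfies $(H(1)b)_j=0$ at all odd sites $j$ between them. It is unique up to sign, and $b_{2m}$ is proportional to $(-1)^m\lambda_{2m-1}^{-1}e^{-V(m)}$ at $g=1$.

\begin{lemma}
\label{lem-Spectrum}
The smallest singular value $E$ of $D$ satisfies $E\leq\Lambda^{-2}$, and all others are at least $\Lambda^{-1}$. Let $\mathsf a$ and $\mathsf b$ be real unit vectors on the odd and even sites with $D\mathsf a=E\mathsf b$ and $D^T\mathsf b=E\mathsf a$. Then:
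\begin{itemize}
\item[{\rm(i)}] At $g=g_+$ one has $E\geq\tau^{-2}$.
\item[{\rm(ii)}] At $g=1$ one has $\mathsf b=\pm b+o(1)$, and $\mathsf a$ is within $o(1)$ of a unit vector supported on $\{j<0\}$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Let $p=-4\Gamma^2$ if $\delta\leq1/\Gamma$, and $p=-u\Gamma^2/K$ otherwise. Then $\widetilde V$ is non-decreasing to the left of $p$, non-increasing on $[p,0]$ and non-decreasing to the right of $0$. Define
$$
\alpha_n\;=\;(-1)^ne^{V_\delta(n)}\,\one[n\leq0]\;,\qquad
\beta_m\;=\;(-1)^m\lambda_{2m-1}^{-1}e^{-V_\delta(m)}\,\one[m\geq p]\;.
$$
The non-zero entries of $D^{-1}-\alpha\beta^T$ are equal to $\pm k(n,m)$. They occur only if $n\leq m<p$, or $0<n\leq m$, or $p\leq m<n\leq0$. In each case $\widetilde V(n)\leq\widetilde V(m)$. Hence $\|D^{-1}-\alpha\beta^T\|\leq\Lambda$, and the second singular value of $D^{-1}$ is at most $\Lambda$.

On $[-u\Gamma^2/K,0]$ the slope of $\widetilde V$ is at most $-K/\Gamma$. With $n=\lceil-u\Gamma^2/K\rceil$, \eqref{eq-Kernel} thus gives $\|\alpha\|\|\beta\|\geq|k(n,0)|\geq\tau^u/\Lambda\geq\Lambda^{11}$. This implies $E\leq\Lambda^{-2}$.

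At $g=g_+$ one has $\widetilde V(n)-\widetilde V(m)\leq u\Gamma$ whenever $n\leq m$. Therefore $\|D^{-1}\|\leq\tau^u\Lambda\leq\tau^2$, which is (i). For (ii), note that
$$
\mathsf a\,=\,ED^{-1}\mathsf b\,=\,E\langle\beta,\mathsf b\rangle\,\alpha+\Oo(E\Lambda)\;,\qquad
\mathsf b\,=\,E\langle\alpha,\mathsf a\rangle\,\beta+\Oo(E\Lambda)\;.
$$
The vector $\alpha$ lives on the sites $2n-1\leq-1$, and at $g=1$ the vector $\beta$ is a multiple of $b$.
\hfill$\Box$

\vspace{.2cm}

To return from $H_I$ to $H$, decay estimates of Combes-Thomas type are needed. Let $\omega$ denote the multiplication by $\exp(\Gamma^{-1}{\rm dist}(n,[-4\Gamma^2,\Gamma^2]))$ on the $n$-th cell. This weight is at least $\tau^3/2$ at both ends of $I$. Consequently, every $\phi$ supported on $I$ satisfies
\begin{equation}
\label{eq-Leak}
\|(H-H_I)\phi\|\;\leq\;C\tau^{-3}\,\|\omega\phi\|\;.
\end{equation}

\begin{lemma}
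\label{lem-Decay}
If $\phi$ is supported on $I$ and $(H_I\mp E)\phi=\zeta$, then $\|\omega\phi\|\leq C\Lambda(\|\omega\zeta\|+\|\phi\|)$.
\end{lemma}

\noindent{\bf Proof.} Let $O$ be one of the two components of $I\setminus[-4\Gamma^2,\Gamma^2]$. There $\widetilde V$ has slope at least $1/\Gamma$. By \eqref{eq-Kernel}, the entries of $H_O^{-1}$ between the cells $n$ and $m$ are at most $\tau^{7\eta}e^{-|n-m|/\Gamma}$. Hence $\|\omega H_O^{-1}\omega^{-1}\|\leq\Lambda$, and a Neumann series gives $\|\omega(H_O\mp E)^{-1}\omega^{-1}\|\leq2\Lambda$. Now $(H_O\mp E)\phi|_O$ equals $\zeta|_O$ up to a term of size $C\|\phi\|$ at the inner end of $O$, where $\omega\leq2$. This proves the bound on $O$. On the rest of $I$ one has $\omega=1$.
\hfill$\Box$

\subsection{Transport of the valley mode}

Let us evolve the ground states at $g_+$ and $g_-$ to the critical point, the first forwards and the second backwards in time:
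$$
M_\pm\;=\;U(t(1),t(g_\pm))\,S(g_\pm)\,U(t(1),t(g_\pm))^*\;.
$$
Then $\Delta(g_+,g_-)=\|M_+-M_-\|_2$.

\begin{lemma}
\label{lem-Transport}
For a good block centered at $0$, the vector $M_+b$ is within $o(1)$ of a unit vector supported on $\{j<0\}$, and $M_-b$ is within $o(1)$ of a unit vector supported on $\{j>0\}$.
\end{lemma}

\noindent{\bf Proof.} As $E$ is a simple singular value, $E$, $\mathsf a$ and $\mathsf b$ can be chosen smooth in $g\in[1,g_+]$. The vectors $\psi_\pm=(\mathsf a\pm\mathsf b)/\sqrt2$ satisfy $H_I\psi_\pm=\pm E\psi_\pm$. Since $\mathsf a$ and $\mathsf b$ are real unit vectors on different sublattices, $\psi_+'$ and $\psi_-'$ are orthogonal to {\it both} $\psi_+$ and $\psi_-$. For this reason the small gap $2E$ will not enter the adiabatic error.

Consider $\psi=\psi_+$. The argument for $\psi_-$ is the same with $E$ replaced by $-E$. Let $Q$ be the projection onto the orthogonal complement of $\psi_+$ and $\psi_-$ within the sites of $I$. Set $\Gg=(H_I-E)^{-1}Q$ and $\phi=\Gg\psi'$. By Lemma~\ref{lem-Spectrum}, $\|\Gg\|\leq2\Lambda$. One has $|E'|\leq R$ and
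\begin{equation}
\label{eq-Chain}
(H_I-E)\psi\,=\,0\;,\qquad(H_I-E)\psi'\,=\,(E'-H_I')\psi\;,\qquad(H_I-E)\phi\,=\,\psi'\;.
\end{equation}
Hence $\psi'=-\Gg H_I'\psi$. It follows that $\|\psi_\pm'\|\leq C\Lambda$ and $\|Q'\|\leq C\Lambda$. The identity $\Gg'=Q'\Gg+\Gg Q'-\Gg(H_I'-E')\Gg$ then gives $\|\Gg'\|\leq C\Lambda^2$. Therefore $\|\phi\|\leq C\Lambda^2$ and $\|\phi'\|\leq C\Lambda^3$. Applying Lemma~\ref{lem-Decay} to the three equations in \eqref{eq-Chain} in turn yields
$$
\|\omega\psi\|\;\leq\;C\Lambda\;,\qquad\|\omega\psi'\|\;\leq\;C\Lambda^2\;,\qquad\|\omega\phi\|\;\leq\;C\Lambda^3\;.
$$
Now use the first order adiabatic ansatz $\Psi(t)=e^{-i\theta(t)}(\psi+i\dot g\,\phi)$ with $\dot\theta=E$. By \eqref{eq-Chain},
$$
(i\partial_t-H_I)\Psi\;=\;-\,e^{-i\theta}\,(\ddot g\,\phi+\dot g^2\phi')\;,
$$
while $\|(H-H_I)\Psi\|\leq C\Lambda^3\tau^{-3}$ by \eqref{eq-Leak}. The time interval between $t(g_+)$ and $t(1)$ has length at most $\tau$. Duhamel's formula and \eqref{eq-Schedule} thus show that, for a suitable phase $\theta_0$,
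\begin{equation}
\label{eq-Follow}
\big\|U(t(1),t(g_+))\,\psi(g_+)-e^{i\theta_0}\psi(1)\big\|\;\leq\;C\Lambda^3(\tau^{-\kappa}+\tau^{-2})\;=\;o(1)\;,
\end{equation}
because $\Lambda^3\leq\tau^{\kappa/4}$.

At $g=g_+$, the vector $\psi$ is an approximate eigenvector of the full operator $H$ with positive energy. The spectral theorem, \eqref{eq-Leak} and Lemma~\ref{lem-Spectrum}(i) give
$$
\|(S(g_+)-\one)\psi\|\;\leq\;\frac2E\,\|(H-E)\psi\|\;\leq\;C\Lambda\tau^{-1}\;=\;o(1)\;.
$$
Together with \eqref{eq-Follow} and its counterpart for $\psi_-$, this shows $M_+\psi_\pm(1)=\pm\psi_\pm(1)+o(1)$. Taking the difference gives $M_+\mathsf b=\mathsf a+o(1)$ at $g=1$. The claim on $M_+b$ now follows from Lemma~\ref{lem-Spectrum}(ii).

For $M_-$, let $-K/\Gamma\leq\delta\leq0$ and reflect the chain by $j\mapsto-j$. This preserves the two sublattices, and it preserves $b$ up to sign. In the reflected chain the hopping inside the $n$-th cell is $J_{-n}$, and the hopping to the next cell is $gh_{-n}$. Up to a constant, the potential is therefore $V(1-n)+|\delta|n$. As $\Phi$ is even and $2K$-Lipschitz, \eqref{eq-Facts} holds with $|\delta|$ in place of $\delta$. None of the estimates above depends on the direction of time. They hence apply to the reflected chain and prove the claim on $M_-b$.
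\hfill$\Box$

\subsection{Proof of the lower bound}
\label{sec-ProofLower}

\noindent{\bf Proof} of Proposition~\ref{prop-Blocks}. By Lemma~\ref{lem-Transport}, the vector $b$ of each good block satisfies $\|(M_+-M_-)b\|^2=2+o(1)\geq1$. The vectors of disjoint blocks are orthonormal. Summing over them bounds $\|M_+-M_-\|_2^2$ from below.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of the lower bound in Theorem~\ref{theo-KZ}. With $c_1$ and $C_1$ as in Corollary~\ref{coro-Outside}, choose $u=\min\{\kappa,c_1\varsigma^2/8\}$. Then fix $K\geq1$ so large that $6C_1e^{-c_1K/2}\leq p_u/40$. Let $\tau$ be large and then $N$ be large. The chain contains at least $N/(20\Gamma^2)$ disjoint blocks, so Lemma~\ref{lem-Prob} and Proposition~\ref{prop-Blocks} give
$$
\frac1N\,\EM\,\Delta(g_+,g_-)^2\;\geq\;\frac{p_u\,e^{-c_1K/2}}{20\,\Gamma^2}\;.
$$
On the other hand, $\Delta(g_+,g_-)^2\leq3\big(\Delta(g_0,g_+)^2+\Delta(g_0,0)^2+\Delta(0,g_-)^2\big)$. Corollary~\ref{coro-Outside} and \eqref{eq-nq} therefore imply
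$$
\frac{p_u\,e^{-c_1K/2}}{20\,\Gamma^2}\;\leq\;24\,\nk\,+\,\frac6N\,+\,\frac{6C_1e^{-c_1K}}{\Gamma^2}\,+\,6C_1\tau^{-c_1}\;.
$$
By the choice of $K$, the third term on the right is at most half of the left side. The second and the fourth term are negligible for large $\tau$ and $N$. Hence $\nk\geq c\,\Gamma^{-2}$.
\hfill$\Box$

\end{document}
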